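\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FG}{\operatorname{FG}}
\newcommand{\QG}{\operatorname{QG}}
\newcommand{\fas}{\operatorname{fas}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Limits of Happy Endings for Flip Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the flip graph of a planar point set embeds isometrically into a product of edges and 5-cycles if and only if no two empty convex pentagons of the set share four vertices. For these sets, flip distance can be computed in quadratic time. This extends Eppstein's theorem on sets with no empty pentagon. The next case is intractable: flip distance is NP-complete for sets with no empty hexagon, in which every empty quadrilateral lies in at most two empty pentagons. We also answer, negatively, Eppstein's question of whether his lower bound on flip distance is exact for such sets.
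\end{abstract}

\section{Introduction}

A \emph{flip} changes a triangulation of a planar point set by exchanging one diagonal of a convex quadrilateral for the other. Any two triangulations of $n$ points are connected by $O(n^2)$ flips~\cite{Law}, and the least number that suffices is their \emph{flip distance}. Computing it is NP-hard for points in general position~\cite{LP,Pil}, for simple polygons~\cite{AMP}, and, by a recent result of Dorfer~\cite{Dor}, for points in convex position. It is fixed-parameter tractable in the distance itself~\cite{KSX}.

The known tractable case lies at the opposite extreme from convex position. Eppstein~\cite{Epp} proved that the graph of triangulations and flips embeds isometrically into a hypercube exactly when the points have no empty convex pentagon, and deduced an $O(n^2)$-time algorithm for flip distance in these sets. Grids are the main example, and their flip distances were studied further by Caputo \emph{et al.}~\cite{CMSS} and by Sims and Sitharam~\cite{SS}. Eppstein also gave a lower bound on flip distance in arbitrary point sets, based on matching. He showed that an empty hexagon makes this bound inexact, and asked whether it is exact whenever there is no empty hexagon. Hardness results for general position do not bear on this case, because every 30 points in general position contain an empty hexagon~\cite{HS}.

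In this paper we determine how far Eppstein's theorem extends. We measure a point set $P$ by the largest number $\mu(P)$ of empty pentagons that contain the vertices of a single empty quadrilateral. Eppstein's theorem is the case $\mu=0$. We prove a corresponding theorem for $\mu\le1$, and show that flip distance is NP-complete for $\mu\le 2$, even without empty hexagons.

Several of our tools come from earlier work. Our positive result uses a geometric version of the polygonalisation complex that Bell, Disarlo, and Tang~\cite{BDT} studied for surfaces. It is a cubical subdivision of the flip complex of Lubiw, Mas\'arov\'a, and Wagner~\cite{LMW} (see also~\cite{OS}). Our reduction uses a straightened form of the double chain of Hurtado, Noy, and Urrutia~\cite{HNU}. As in~\cite{LP,Pil,AMP}, one extra point allows the chain to be retriangulated quickly. We account for flips by extending the indexing of lattice edges by their midpoints used in~\cite{CMSS}. Encoding an acyclicity problem in the order of flips is also the idea behind Dorfer's reduction~\cite{Dor}, although the constructions are different.

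\section{New results}

Our results are as follows.
\begin{itemize}
\item The flip graph of $P$ embeds isometrically into a Cartesian product of edges and 5-cycles if and only if $\mu(P)\le1$ (Theorem~\ref{thm:product}). Such a set can have $\Theta(n^2)$ empty pentagons.
\item When $\mu(P)\le1$, flip distance can be computed in time $O(n^2)$ (Theorem~\ref{thm:alg}).
\item Flip distance is NP-complete for point sets with no empty hexagon and with $\mu\le2$. This holds for a single explicit family: a square grid together with the centers of the squares along one of its diagonals (Theorem~\ref{thm:hard}).
\item Consequently, unless $\mathrm P=\mathrm{NP}$, flip distance is polynomial on the sets with no empty $k$-gon if and only if $k\le5$, and on the sets with $\mu\le j$ if and only if $j\le1$.
\item Eppstein's lower bound is inexact on a set of 17 points with no convex hexagon. On $n$-point sets with no convex hexagon it can be too small by a factor of $\Omega(\sqrt n)$ (Theorem~\ref{thm:matching}).
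\end{itemize}

\section{Geometric definitions}

Throughout, $P$ is a set of $n$ points in the plane, not all on one line. Collinear triples are allowed. A \emph{diagonal} is a segment between two points of $P$ that contains no third point of $P$. A \emph{hole}, or \emph{empty $k$-gon}, is a set of $k\ge3$ points of $P$ in strictly convex position whose closed convex hull contains no other point of $P$. We identify a hole with its hull. A \emph{chord} of a hole joins two nonconsecutive vertices. Any three or more vertices of a hole form a hole.

A \emph{triangulation} is a maximal noncrossing set of diagonals. Its bounded faces are empty triangles. The \emph{flip graph} $\FG(P)$ has the triangulations as vertices, adjacent when they differ only in the chord of one empty quadrilateral. We write $d(T,T')$ for distance in this graph. We use two standard facts~\cite{Law,DGR,BE}.
\begin{itemize}
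\item[(F1)] Every noncrossing set of diagonals extends to a triangulation. Any two of its extensions are connected by flips that never remove one of the given diagonals.
\item[(F2)] If no four points are cocircular, any triangulation can be flipped to the Delaunay triangulation in $O(n^2)$ flips and $O(n^2)$ time.
\end{itemize}
As in~\cite{Epp}, cocircularities can be removed by a generic affine transformation, which may be performed symbolically and which preserves holes and flips.

\section{Cube complexes}

All our cube complexes are unions of faces of a single high-dimensional cube. The \emph{link} of a vertex is the simplicial complex whose simplices are the sets of edges at that vertex that lie in a common cube. It is \emph{flag} if every set of its vertices that are pairwise adjacent forms a simplex. The relation of being opposite edges of a square generates an equivalence relation on edges, called \emph{parallelism}, whose classes are called \emph{hyperplanes}. We need the following results.
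\begin{itemize}
\item[(C1)] A finite, connected, simply connected cube complex whose links are all flag is CAT(0) (Gromov; see~\cite[II.4.1 and II.5.20]{BH}).
\item[(C2)] Deleting a hyperplane from the graph of a CAT(0) cube complex leaves two components, its \emph{sides}, and each deleted edge joins the two sides. A shortest path in the graph uses at most one edge of each hyperplane~\cite{Sag}.
\end{itemize}

\section{Extending empty polygons}

We begin with an elementary study of how holes overlap. A point $x$ \emph{extends} a hole $H$ \emph{across} its side $ac$ if $H\cup\{x\}$ is a hole in which $x$ is consecutive with both $a$ and $c$. The following lemma refines~\cite[Lemma~1]{Epp}.

\begin{lemma}\label{lem:extend}
Let $x_1,\dots,x_k$ be all the points that extend a hole $H$ across $ac$, sorted by the angle $x_iac$. Then $H\cup\{x_i,x_{i+1}\}$ is a hole for each $i<k$.
\end{lemma}

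\begin{proof}
For $x$ strictly on the other side of line $ac$ from $H$, let $\alpha(x)$ and $\gamma(x)$ be the angles of triangle $axc$ at $a$ and $c$. Let $W$ be the set of such points $x\in P$ for which $H\cup\{x\}$ is in strictly convex position. Membership in $W$ amounts to upper bounds on $\alpha(x)$ and $\gamma(x)$. Write $y\preceq x$ if $\alpha(y)\le\alpha(x)$ and $\gamma(y)\le\gamma(x)$, that is, if $y$ lies in triangle $axc$. The $x_i$ are the minimal elements of $W$, so $\alpha(x_i)$ strictly increases with $i$ and $\gamma(x_i)$ strictly decreases.

It follows that $ax_i$ crosses $cx_{i+1}$. Thus $acx_ix_{i+1}$ is a convex quadrilateral, and its union with $H$ is strictly convex because $x_i,x_{i+1}\in W$. Suppose the quadrilateral contains another point $y\in P$. This point is not on the diagonals $ac$, $ax_{i+1}$, or $cx_i$, so $\alpha(y)<\alpha(x_{i+1})$, $\gamma(y)<\gamma(x_i)$, and $y\in W$. A minimal element $x_j\preceq y$ then has $i<j<i+1$, which is impossible.
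\end{proof}

\begin{lemma}\label{lem:mu}
If $\mu(P)\le1$, then $P$ has no empty hexagon. If $P$ has no empty hexagon, then $\mu(P)\le2$.
\end{lemma}

\begin{proof}
Any four vertices of an empty hexagon lie in two empty pentagons. If there is no empty hexagon, then by Lemma~\ref{lem:extend} at most one point extends a given quadrilateral across a given side. The quadrilateral cannot be extended across two opposite sides, since the union of the two pentagons would be an empty hexagon: each of its angles is an angle of one of the pentagons.
\end{proof}

\begin{lemma}\label{lem:share}
Suppose $\mu(P)\le1$. Two distinct empty quadrilaterals with a common chord $ac$ lie in a common empty pentagon if and only if they share a third vertex.
\end{lemma}

\begin{proof}
Any two quadrilaterals in a pentagon share three vertices. Conversely, if both quadrilaterals contain $b$, their fourth vertices extend triangle $abc$ across $ac$. If three or more points did so, Lemma~\ref{lem:extend} would put $abcx_2$ in two empty pentagons. So there are exactly two such points, and Lemma~\ref{lem:extend} gives the pentagon.
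\end{proof}

\section{Pentagons and products of cycles}

A \emph{subdivision} is the set of edges of a partition of the convex hull of $P$ into holes, called its \emph{faces}. Any noncrossing set of diagonals that contains a subdivision is again a subdivision. Let $Y$ be the cube complex with a vertex for each subdivision and, for each pair $S\subseteq S'$ of subdivisions, a cube whose vertices are the sets between $S$ and $S'$. An edge of $Y$ joins a \emph{lower} endpoint $S$ to an \emph{upper} endpoint $S\cup\{e\}$. We represent a flip from $T$ to $T'$ by the path $T,\,T\cap T',\,T'$ in $Y$.

The next two lemmas show that $Y$ is CAT(0) when $\mu(P)\le1$. For points in general position the first follows from~\cite{LMW,OS}. We give a proof that allows collinearities.

\begin{lemma}\label{lem:sc}
The complex $Y$ is connected and simply connected.
\end{lemma}

\begin{proof}
Let $Y_S$ be the subcomplex of subdivisions that contain $S$. It is a union of cubes with the common vertex $S$, so it is contractible. By (F1), $Y$ is connected. Given a closed walk $S_0,S_1,\dots$ in $Y$, join each $S_i$ within $Y_{S_i}$ to a triangulation $T_i$. The resulting path from $T_i$ through $S_i$ and $S_{i+1}$ to $T_{i+1}$ lies in $Y_{S_i\cap S_{i+1}}$, and by (F1) so does a path of flips with the same ends. It therefore suffices to contract closed walks of flips.

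Assume no four points are cocircular. For a triangulation $T$, interpolate the values $|p|^2$, $p\in P$, linearly on its triangles, and let the \emph{weight} of $T$ be the integral of the interpolant. Every flip changes the weight. Flipping $e$ lowers it exactly when the interpolant is concave across $e$, or equivalently when the circumcircle of each triangle at $e$ encloses the far vertex of the other.

Let $T$ have maximum weight on a closed walk, and let its two neighbors on the walk arise by flipping $e$ and $f$. If $e=f$, cancel the two steps. Otherwise $S=T\setminus\{e,f\}$ is a subdivision. This is clear if $e$ and $f$ share no triangle. If they share a triangle, the other two triangles at $e$ and $f$ lie in its circumscribed disk. The union of the three is then a pentagon with three vertices on the circle and two that are corners of single triangles, so it is strictly convex.

The triangulations containing $S$ form a 4-cycle or a 5-cycle of flips within $Y_S$. The interpolant of $T$ is concave on each face of $S$, so all other triangulations on this cycle have smaller weight. Reroute the walk the other way around the cycle. Each of these homotopies removes a visit to a triangulation of maximum weight and adds only lighter ones, so eventually the walk becomes trivial.
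\end{proof}

\begin{lemma}\label{lem:flag}
If $\mu(P)\le1$, every link in $Y$ is flag.
\end{lemma}

\begin{proof}
The vertices of the link of $S$ are the diagonals that can be deleted from $S$ or added to it. Let $A$ be a set of deletions and $B$ a set of additions, all pairwise adjacent in the link. The diagonals of $B$ do not cross, so $S\cup B$ is a subdivision. It remains to show that $S\setminus A$ is one.

Call $e,f\in A$ \emph{neighbors} if they bound a common face of $S$. Deleting both then merges three faces into a hole. By Lemma~\ref{lem:mu} these faces are triangles and the hole is a pentagon, which contains the quadrilateral formed by the two triangles at $f$. If $f$ had two neighbors, this quadrilateral would lie in two different empty pentagons. So each edge of $A$ has at most one neighbor, and each face of $S\setminus A$ arises from the deletion of at most two edges. It is therefore a hole.
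\end{proof}

For the next two lemmas assume $\mu(P)\le1$. A \emph{block} is an empty pentagon, or an empty quadrilateral that lies in no empty pentagon. Each hole with at least four vertices lies in exactly one block. For each block $H$, fix a subdivision $S_H$ whose only nontriangular face is $H$. Give the edge from $S$ to $S\cup\{e\}$ the \emph{label} $(H,e)$, where $H$ is the block containing the face of $S$ that is split by $e$.

\begin{lemma}\label{lem:label}
Two edges of $Y$ are parallel if and only if they have the same label.
\end{lemma}

\begin{proof}
Opposite edges of a square add the same diagonal to two faces, one contained in the other. These faces lie in the same block, so the labels agree.

Conversely, let the edge from $S$ to $S\cup\{e\}$ have label $(H,e)$. Adding diagonals to both endpoints, one at a time, moves the edge across squares. We may thus assume that $S\cup\{e\}$ is a triangulation, so that $e$ splits a quadrilateral $Q\subseteq H$. A flip outside $Q$ moves the edge across two squares. By (F1) we may therefore assume that $S$ consists of $S_H$ and the sides of $Q$. The edge is now equal or opposite to the edge from $S_H$ to $S_H\cup\{e\}$.
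\end{proof}

The hyperplanes thus correspond to the pairs $(H,e)$ in which $e$ is a chord of the block $H$. In a square, the upper endpoints of two opposite edges are joined by an edge with a different label. Hence, by (C1) and (C2), the upper endpoints of all edges labeled $(H,e)$ lie on one side of that hyperplane, its \emph{upper side}. Define
\[
\pi_H(S)=\{e : S\text{ lies on the upper side of }(H,e)\}.
\]
Moving upward along an edge labeled $(H,e)$ adds $e$ to $\pi_H$ and changes no other $\pi_{H'}$. We regard a triangulation of $H$ as a set of chords.

\begin{lemma}\label{lem:proj}
For every triangulation $T$ and block $H$, the set $\pi_H(T)$ is a triangulation of $H$. If $T$ contains the sides of a hole $F\subseteq H$ with at least four vertices, then $\pi_H(T)$ is the triangulation of $H$ that agrees with $T$ on $F$.
\end{lemma}

\begin{proof}
The vertex $S_H$ is a lower endpoint of an edge in every hyperplane $(H,e)$, so $\pi_H(S_H)=\emptyset$. Hence $\pi_H(S_H\cup t)=t$ for each triangulation $t$ of $H$.

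Suppose $T$ contains the sides of $F$, and let $t$ agree with $T$ on $F$. By (F1), $T$ is connected to $S_H\cup t$ by flips outside $F$. None of them flips a quadrilateral of $H$, as every such quadrilateral overlaps $F$. Therefore $\pi_H(T)=t$, proving the second claim. It follows that $\pi_H$ is a triangulation both before and after any flip that changes it. The first claim follows because $\FG(P)$ is connected.
\end{proof}

\begin{theorem}\label{thm:product}
For a finite point set $P$, the following are equivalent:
\begin{enumerate}
\item No two empty pentagons of $P$ share four vertices; that is, $\mu(P)\le1$.
\item No edge of $\FG(P)$ lies on two 5-cycles.
\item $\FG(P)$ embeds isometrically into a Cartesian product of edges and 5-cycles.
\end{enumerate}
When these hold, the product can be taken to have one factor $\FG(H)$ for each block $H$, and
\begin{equation}\label{eq:dist}
d(T,T')=\sum_H|\pi_H(T)\setminus\pi_H(T')|.
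\end{equation}
\end{theorem}

\begin{proof}
($3\Rightarrow2$): A 5-cycle in the product projects to closed walks in the factors, of total length five. One of these walks is odd, so it uses all five steps and goes around a 5-cycle factor. The cycle is thus a copy of that factor with all other coordinates fixed, and distinct such copies share no edge.

($2\Rightarrow1$): Suppose two points extend an empty quadrilateral $Q$. If they do so across the same side, Lemma~\ref{lem:extend} gives an empty hexagon, which contains a quadrilateral extended across two different sides. So we may assume the sides are different. Each of the two added triangles lies outside the line of its own side of $Q$ and inside the lines of the other three, so their interiors are disjoint. Some triangulation therefore contains the sides of $Q$ and of both triangles. Flipping within the two pentagons gives two 5-cycles through the edge that flips $Q$.

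($1\Rightarrow3$): Each $\FG(H)$ is an edge or a 5-cycle, and the distance in it between $t$ and $t'$ is $|t\setminus t'|$. So the right side of~\eqref{eq:dist}, which we call $\rho(T,T')$, is the distance in the product between the images of $T$ and $T'$. By Lemma~\ref{lem:proj}, a flip in a quadrilateral of $H$ performs the same flip on $\pi_H$, and it fixes the other coordinates. Hence $d\ge\rho$. For the reverse inequality it suffices to find, whenever $T\ne T'$, a flip of $T$ that decreases $\rho(T,T')$.

Take a shortest path from $T$ to $T'$ in $Y$. Since $T'\not\subseteq T$, it adds a diagonal at some step. Let the first addition split a face $F$ of a subdivision $S\subseteq T$ by a chord $f$, and let $H$ be the block containing $F$. By (C2) the path crosses $(H,f)$ only once, so $f\in\pi_H(T')\setminus\pi_H(T)$. Also, $T$ contains the sides of $F$.

If $F=H$, every flip of $\pi_H(T)$ is available in $T$, and we choose one that moves toward $\pi_H(T')$. Otherwise $F$ is a quadrilateral. Its chord $e$ in $T$ belongs to $\pi_H(T)$, so $e\ne f$. Then $e$ crosses $f$, so $e\notin\pi_H(T')$. Flipping $e$ to $f$ decreases $\rho$.
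\end{proof}

When there is no empty pentagon, every factor is an edge and we recover Eppstein's hypercube embedding.

\section{Examples}

Sets with $\mu\le1$ can contain many pentagons. Consider the points
\[
(i,0),\qquad (i+\tfrac14,1),\qquad (2i,2)\qquad\text{for } i\in\Z .
\]
A hole has at most two vertices on each of the three lines, and two such vertices must be consecutive. A triangle with two consecutive top vertices and a bottom vertex meets the middle line in a unit segment with endpoints in $\frac12\Z$, so it is not empty. Every empty pentagon therefore has one top vertex, two middle vertices, and two bottom vertices.

If the top vertex is $(2i,2)$ and the middle vertices have $x$-coordinates $j+\frac14$ and $j+\frac54$, strict convexity forces the bottom vertices to have $x$-coordinates $2(j-i)+1$ and $2(j-i)+2$. These five points do form an empty pentagon. The three groups of vertices determine $i$, $j$, and $j-i$, and any four of the vertices include two whole groups. So no two empty pentagons share four vertices. Keeping the points with $|x|\le m$ gives a set of $n=\Theta(m)$ points with $\mu=1$ and $\Theta(n^2)$ empty pentagons.

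Our second family has no empty hexagon, but is less well behaved. For an axis-parallel rectangle $R$ with integer corners, let $P(R)$ consist of the integer points of $R$ and the \emph{caps}, the points of $R$ of the form $(-r-\frac12,r+\frac12)$ with $r\in\Z$. The caps are centers of unit squares, and each row or column of squares has at most one. There is an integer point between any two caps, and also between any two integer points whose coordinates agree modulo two. A hole thus has at most one cap and at most four integer points as vertices. So $P(R)$ has no empty hexagon, and $\mu(P(R))\le2$ by Lemma~\ref{lem:mu}.

\section{Hexagons and NP-completeness}

In this section $P=P(R)$. A \emph{site} is a point of $\frac12\Z^2\cap R$ that is not in $P$. An \emph{integer edge} is a diagonal with two integer endpoints. An empty triangle with integer vertices has area $\frac12$, so its only sites are the midpoints of its sides.

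Given a triangulation, each site $m$ lies in the relative interior of exactly one edge or triangle. If that edge or triangle has a cap as a vertex, the cap is unique, and we call it the \emph{state} of $m$. Otherwise $m$ is the midpoint of an integer edge, and that edge is its state.

\begin{lemma}\label{lem:state}
\leavevmode
\begin{enumerate}
\item[(a)] Each flip changes the state of exactly one site, and never from one cap to another.
\item[(b)] If a site $m$ has a cap $z$ as its state, then so does every site on the segment $zm$, and no integer edge of the triangulation meets this segment.
\end{enumerate}
\end{lemma}

\begin{proof}
A flip can affect only sites interior to its quadrilateral. If the four vertices are integer points, there is just one such site, the midpoint of both chords. Otherwise the quadrilateral is $zabc$ for a cap $z$ and integer points $a,b,c$. The state of the midpoint of $ac$ changes between $ac$ and $z$. All other interior sites are inside triangle $zac$, and have state $z$ both before and after the flip. This proves~(a). Part~(b) holds because the segment $zm$, apart from $z$, lies in the relative interior of a single edge or triangle incident to $z$.
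\end{proof}

For a given flip sequence, let $\kappa(m)$ be the number of times that the state of $m$ changes. The length of the sequence is then $\sum_m\kappa(m)$.

Let the right side of $R$ lie on $x=N$, and let $z=(-r-\frac12,r+\frac12)$ be a cap. Its \emph{channel} is the rectangle $[-r,N]\times[r,r+1]$. The \emph{axis sites} of the channel are the $\ell=2(N+r)$ sites $(x,r+\frac12)$ with $-r\le x<N$.

\begin{lemma}\label{lem:sweep}
Suppose a triangulation contains the boundary of the channel and the triangle formed by $z$ and the left side of the channel. Then $2\ell$ flips suffice to replace its restriction to the channel by any other triangulation of the channel, with no other net change.
\end{lemma}

\begin{proof}
Let $e_0,\dots,e_\ell$ be the edges that join the bottom of the channel to its top, from left to right. Flip $e_0,\dots,e_{\ell-1}$ in order. When $e_i$ is reached, its two triangles have apexes $z$ and a point $v$ on the top or bottom of the channel. Apart from $v$, the segment $zv$ stays in the open strip $r<y<r+1$. It therefore crosses $e_i$, and the flip is valid. At the end $z$ is joined to every point of $P$ in the channel, whatever the initial triangulation of the channel was. Now apply the same process for the target triangulation in reverse.
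\end{proof}

We call this operation \emph{sweeping} the channel. Next we construct two triangulations between which it is expensive to move without the help of $z$. Fix $K$ with $3\le K\le N+r$, and call the last $K$ squares of the channel its \emph{tail}. Put $p_i=(N-K+i,r)$ and $q_i=(N-K+i,r+1)$ for $0\le i\le K$. Let $\tau$ be the triangulation of the tail by the edges $p_0q_i$ and $p_iq_K$, and let $\tau'$ be the one by the edges $p_iq_0$ and $p_Kq_i$. The \emph{tail sites} are $m_1,\dots,m_{2K-1}$, where $m_{i+j}$ is the midpoint of $p_iq_j$.

\begin{lemma}\label{lem:tail}
Consider a flip sequence that starts with $\tau$ in the tail and ends with $\tau'$.
\begin{enumerate}
\item[(a)] If no tail site ever has state $z$, the sequence has length at least $K^2$.
\item[(b)] In every case, $\sum_{k=2}^{2K-1}\kappa(m_k)\ge2(2K-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To each state other than $z$ of a tail site $m$ we associate a segment: the state itself if it is an edge, and the segment from $m$ to the state if it is a cap. An edge with midpoint $m$ meets both of the lines $y=r$ and $y=r+1$. A segment from $m$ to a cap other than $z$ meets one of them, since $z$ is the only cap in its row. Let $s$ be the inverse slope $\Delta x/\Delta y$ of the segment.

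Suppose a flip in a quadrilateral $Q$ takes $m$ between two such states, with values $s$ and $s'$. Both segments lie in $Q$ and at least one is an edge. So they meet the same one of the two lines, at points $|s-s'|/2$ apart. The interval between these points lies in the hole $Q$, so it has no integer point in its relative interior. Hence $|s-s'|\le2$.

The value of $s$ at $m_k$ starts at $\min(k,2K-k)$ and ends at the negative of this number. Under the hypothesis of~(a), therefore, $\kappa(m_k)\ge\min(k,2K-k)$. These bounds sum to $K^2$.

For~(b), the same estimate shows that a single flip cannot take $m_k$ from its first state to its last when $2\le k\le2K-2$. So $\kappa(m_k)\ge2$ for these $k$, and we are done unless $\kappa(m_{2K-1})=1$ and $\kappa(m_{2K-2})=2$. In that case $p_{K-1}q_K$ is flipped directly to $p_Kq_{K-1}$, at a time when $p_{K-1}q_{K-1}$ is present. The successive states of $m_{2K-2}$ are then $p_{K-2}q_K$, $p_{K-1}q_{K-1}$, and $p_Kq_{K-2}$. The first of its two flips requires the side $p_{K-2}q_{K-1}$, and the second requires the side $p_{K-1}q_{K-2}$. Both are states of $m_{2K-3}$, which starts at $p_{K-3}q_K$ and ends at $p_Kq_{K-3}$. Thus $\kappa(m_{2K-3})\ge3$, which makes up the deficit.
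\end{proof}

Exchanging the two coordinates preserves the line of caps, so these definitions and lemmas apply equally to vertical channels, which run upward from their caps.

\begin{theorem}\label{thm:hard}
Given two triangulations of $P([-N,N]^2)$ and an integer $k$, it is NP-complete to decide whether their flip distance is at most $k$. In particular, flip distance is NP-complete for point sets with no empty hexagon and with $\mu\le2$.
\end{theorem}

\begin{proof}
The problem is in NP by (F2). For a loopless directed graph $G$, let $\fas(G)$ be the minimum number of backward arcs in a linear order of its vertices. This is the minimum size of a feedback arc set, and is NP-hard to compute~\cite{Kar}. Subdividing every arc does not change it. We may therefore assume that $G$ is bipartite, with classes $A$ and $B$, and has at most one arc between any two vertices. Let $\nu$ be its number of vertices.

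\emph{Construction.} Put $K=7\nu$ and $N=9\nu$. Assign distinct numbers $r_v\in\{0,2,\dots,2\nu-2\}$ to the vertices. Give each $a\in A$ the horizontal channel in the strip $r_a\le y\le r_a+1$, and each $b\in B$ the vertical channel in the strip $r_b\le x\le r_b+1$. Let $z_v$ be the cap of the channel of $v$. The channels of $a$ and $b$ cross in a unit square, whose center is an axis site of both. The tails lie in $x\ge2\nu$ or in $y\ge2\nu$, beyond all the crossings.

Let $T_0$ split each unit square that has a cap into four triangles, and every other unit square along its diagonal of slope one. For each arc between $a$ and $b$, in either direction, call the site $(r_b+1,r_a+\frac12)$ its \emph{switch}. It is an axis site of $a$ only, and lies just to the right of the crossing. Its state in $T_0$ is a vertical unit edge, which can be flipped to the \emph{long edge} from $(r_b,r_a)$ to $(r_b+2,r_a+1)$. The quadrilaterals of these flips do not overlap each other or the tails.

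Obtain $T$ from $T_0$ by placing $\tau$ in every tail and the long edge at the switch of every arc from $A$ to $B$. Obtain $T'$ from $T_0$ by placing $\tau'$ in every tail and the long edge at the switch of every arc from $B$ to $A$. This takes polynomial time. We claim that
\[
d(T,T')=L+\fas(G),\qquad\text{where } L=\sum_v4(N+r_v).
\]
Here $L$ is twice the sum, over all channels, of the number of axis sites.

\emph{Upper bound.} Fix an order of the vertices with $\fas(G)$ backward arcs, and proceed in three stages.
\begin{enumerate}
\item Flip the switch of each backward arc from $A$ to $B$ to its vertical edge.
\item Sweep the channels in the chosen order, changing each tail to $\tau'$. A vertical sweep makes no other change. The sweep of $a\in A$ leaves long edges at the switches of the forward arcs entering $a$, and vertical edges at its other switches.
\item Flip the switch of each backward arc from $B$ to $A$ to its long edge.
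\end{enumerate}
Between these operations, the boundary of every horizontal channel and the triangles around every cap are present. The boundary of the channel of $b\in B$ is present provided that the switches of all arcs at $b$ are vertical. This holds when $b$ is swept. The switch of an arc $a\to b$ has already been made vertical, in stage~1 or in the sweep of $a$. The switch of an arc $b\to a$ becomes long only after the sweep of $b$. So Lemma~\ref{lem:sweep} applies to every sweep, and we reach $T'$ in $L+\fas(G)$ flips.

\emph{Lower bound.} Take a shortest flip sequence from $T$ to $T'$. Its length is at most $L+\fas(G)\le44\nu^2+\nu^2<K^2$. By Lemma~\ref{lem:tail}(a), for each vertex $v$ there is a time $t_v$ at which some tail site of its channel has state $z_v$. By Lemma~\ref{lem:state}(b), all axis sites of that channel up to and including $m_1$ have state $z_v$ at that time. We call these the \emph{early} sites of $v$. The center of the crossing of $a$ and $b$ is an early site of both, so $t_a\ne t_b$. Order the vertices by $t_v$, breaking ties arbitrarily.

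Every axis site has an edge as its state in both $T$ and $T'$. Each early site therefore has $\kappa\ge2$. The center of a crossing takes two different caps as states and cannot pass directly between them, so it has $\kappa\ge4$, or two for each of its channels. Lemma~\ref{lem:tail}(b) gives an average of at least two for the remaining axis sites. Together these bounds account for $L$ flips.

It remains to show that the switch $m$ of each backward arc has $\kappa(m)\ge3$. Let the arc be between $a\in A$ and $b\in B$. At time $t_b$ the state of $m$ is not $z_a$, since otherwise the center of the crossing would have state $z_a$ rather than $z_b$. Nor is it the long edge, which crosses the segment from $z_b$ to the tail sites of $b$. Call this third state $\sigma$.
\begin{itemize}
\item If the arc is $a\to b$, then $t_b<t_a$. The states of $m$ include, in order, the long edge, $\sigma$, $z_a$, and the vertical edge.
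\item If the arc is $b\to a$, then $t_a<t_b$. The states of $m$ include, in order, the vertical edge, $z_a$, $\sigma$, and the long edge.
\end{itemize}
In both lists consecutive states differ, so $\kappa(m)\ge3$. There are at least $\fas(G)$ backward arcs, and the claim follows.
\end{proof}

\section{Computing and estimating flip distance}

Formula~\eqref{eq:dist} can be evaluated without constructing $Y$ or listing the blocks.

\begin{theorem}\label{thm:alg}
If $\mu(P)\le1$, the flip distance between two triangulations of $P$ can be computed in time $O(n^2)$.
\end{theorem}

\begin{proof}
Use (F2) to find a sequence of $O(n^2)$ flips from $T$ to $T'$ by way of the Delaunay triangulation. For each flip, in a quadrilateral $Q$ with chords $e$ and $f$, create records $(Q,e)$ and $(Q,f)$. The records correspond to the edges of a walk from $T$ to $T'$ in $Y$. A label $(H,e)$ occurs an odd number of times on this walk exactly when $e$ belongs to just one of $\pi_H(T)$ and $\pi_H(T')$. By~\eqref{eq:dist}, $d(T,T')$ is half the number of such labels.

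By Lemma~\ref{lem:share}, two records have the same label exactly when they have the same chord and their quadrilaterals share a third vertex. Give each record two keys, each consisting of its chord and one of the two other vertices of its quadrilateral. The keys are triples of point indices, so radix sorting groups equal keys in time $O(n^2)$. The label classes are the connected components of the bipartite graph of records and keys, and can be found and counted in the same time.
\end{proof}

Theorems~\ref{thm:hard} and~\ref{thm:alg}, with Lemma~\ref{lem:mu}, give the two dichotomies stated in Section~2.

Finally, we turn to Eppstein's estimate~\cite{Epp}. The \emph{quadrilateral graph} $\QG(P)$ has the diagonals as vertices, adjacent when they are the two chords of an empty quadrilateral. Let $M(T,T')$ be the minimum, over all bijections from the edges of $T$ to those of $T'$, of the total distance in $\QG(P)$ between corresponding edges. Then $M(T,T')\le d(T,T')$. The following theorem shows that the absence of empty hexagons does not imply equality.

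\begin{theorem}\label{thm:matching}
For all $N\ge K\ge3$, there is a set of $2N+5$ points, no six of them in strictly convex position, with triangulations $T$ and $T'$ such that
\[
M(T,T')\le4K\qquad\text{and}\qquad d(T,T')\ge\min(K^2,4N).
\]
\end{theorem}

\begin{proof}
Take $P([-1,N]\times[0,1])$. It consists of points on two lines and the single cap $z=(-\frac12,\frac12)$, so it has no convex hexagon. Let $T$ and $T'$ have $\tau$ and $\tau'$ in the tail, and agree elsewhere with the triangulation $T_0$ defined in the proof of Theorem~\ref{thm:hard}.

Consider any flip sequence from $T$ to $T'$. If no tail site ever has state $z$, its length is at least $K^2$ by Lemma~\ref{lem:tail}(a). Otherwise every axis site up to $m_1$ changes state at least twice by Lemma~\ref{lem:state}(b). Together with Lemma~\ref{lem:tail}(b), this gives length at least $4N$.

In the first half of a sweep of either $T$ or $T'$, the edge $p_0q_0$ and the $2K-1$ interior edges of the tail are flipped, one for one, to the $2K$ edges $zp_i$ and $zq_i$ with $1\le i\le K$. Match an edge of $T$ to an edge of $T'$ when they are flipped to the same one of these edges. Matched edges are at distance at most two in $\QG(P)$. Matching all other edges to themselves gives $M(T,T')\le4K$.
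\end{proof}

With $K=5$ and $N=6$ we obtain 17 points for which $M\le20$ and $d\ge24$. With $N=\lceil K^2/4\rceil$ and $K\ge4$, the ratio $d/M$ is at least $K/4=\Omega(\sqrt n)$.

Our hard instances necessarily contain collinear points. There are arbitrarily large sets in general position with no empty heptagon~\cite{Hor}, and we do not know the complexity of flip distance for them. We also leave open whether flip distance is hard to approximate in sets with no empty hexagon, and whether it is already NP-hard for a grid with a bounded number of added points.

\end{document}
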